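\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
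\newtheorem*{assumption}{Assumption A}
\numberwithin{equation}{section}

\title{New Edge Universality Classes for Long Range Correlated Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest eigenvalues of symmetric random matrices whose entries form a stationary field with correlations decaying as a power of order $d$. For Gaussian entries and $d>2$ they are known to have Tracy--Widom statistics. We show that the exponent $2$ is sharp, and we identify a new family of universality classes below it. For each $1<d<2$ there is a nonempty open set of correlation structures for which the top eigenvalues converge to a finite edge, fluctuate on a scale $N^{-\nu}$ with $(d-1)/2<\nu<1/2$, and have a limiting point process different from the Airy process. The exponent $\nu$ solves an explicit equation and depends on the angular profile of the correlations as well as on $d$. The limit is independent of the short range correlations, and of the distribution of the noise generating the field, given $4+\eps$ moments.
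\end{abstract}

\tableofcontents

\section{Introduction}

Universality predicts that the local spectral statistics of a large random matrix forget almost everything about the law of its entries. At the edge of the spectrum, the prediction is that the top eigenvalues fluctuate on the scale $N^{-2/3}$ and converge to the Airy process, whose first point has the Tracy--Widom law. For Wigner matrices this was proved in \cite{Sos}, and the optimal moment condition was found in \cite{LY}. A basic question is how much dependence between the entries the prediction can tolerate, and what replaces it when it fails.

Bulk universality for correlated matrices was obtained in \cite{Che,AEK2,EKS}. Adhikari and Che \cite{AC} treated the edge. They considered Gaussian matrices that contain a GOE component and whose correlations decay as a power of order $d>2$, and proved that the gaps between the extreme eigenvalues are asymptotically those of the GOE. Non-Gaussian entries, interior edges and cusps were treated in \cite{AEKS,EHR}, assuming that the solution of the self-consistent equation is bounded. Loop equations now give another route to the Airy process \cite{BH}.

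Less is known when $d<2$, where the correlations are not summable over the two-dimensional array of entries. The global spectrum of stationary long range dependent matrices was identified in \cite{BMP,CHS}. Saberi and Moessner \cite{SM} found that the limiting support is bounded precisely when $d>1$. Hisakado and Kaneko \cite{HK} studied the edge numerically in a model with independent rows. We know of no earlier result showing that the condition $d>2$ is needed for Tracy--Widom statistics at a finite edge, or describing a different limit there.

In this paper we do both. Let the spectral density of the field behave near the origin like a homogeneous function $K$ of degree $d-2$, with $1<d<2$. We find a phase, which we call condensed, in which the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ satisfy
\[
 \big(\kappa N^{\nu}(E_+-\lambda_j)\big)_{j\ge1}\Longrightarrow(\Lambda_j)_{j\ge1},\qquad \Lambda_j\asymp j^{\nu}\ \text{ as } j\to\infty .
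\]
Here $E_+$ is the edge of the limiting spectrum and $\kappa$ is a constant. The exponent $\nu$ and the law of $(\Lambda_j)$ depend only on $K$. The condensed phase is stable under perturbations and occurs for every $d\in(1,2)$. For $d$ near $1$ it contains the most natural examples, such as a fractional Gaussian field plus a GOE matrix.

The exponent is not the one suggested by dimensional analysis. The matrix elements between the lowest Fourier modes have size $N^{-(d-1)/2}$, but $\nu$ is strictly larger than $(d-1)/2$, because the top eigenvectors spread over all scales of frequency. For isotropic correlations the phase exists when $d<d_c\approx1.308$, and $\nu$ is the root in $(a,\frac12)$ of
\begin{equation}\label{eq:gamma}
 a\,\Gamma\Big(\frac{\nu-a}{2}\Big)\Gamma\Big(\frac{1-a-\nu}{2}\Big)=2^{1+a}\sqrt{\pi}\,\Gamma(1-a),\qquad a=\frac{d-1}{2}.
\end{equation}

The closest earlier phenomenon is due to Lee and Schnelli \cite{LS}. They added a strong random diagonal potential to a Wigner matrix and obtained an edge without square root behavior. There the top eigenvalues follow the order statistics of the potential and the limit is Weibull. Our matrices are centered, the singularity is generated by the correlations alone, and the limit is determined by infinitely many interacting Fourier modes. Examples of unbounded solutions of the self-consistent equation appear in \cite{AEK1}.

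Dyson Brownian motion does not describe this edge, and our proof has the following three steps.
\begin{enumerate}
\item Show that the solution of the self-consistent equation at the edge blows up with an exact power law, and compute its response to a change of energy. This produces $\nu$.
\item Prove a local law at the edge whose error at the $p$-th Fourier mode depends on $p$ and not on $N$.
\item Deduce convergence by adding the modes one at a time, and then remove the Gaussian assumption.
\end{enumerate}

The main difficulty is that all scales of frequency contribute equally, while the lowest modes have fluctuations of order one in the natural units. We can therefore lose no factor of $N^\eps$, or even of $\log N$. We conjugate the matrix by the solution of the equation and prove a random Hardy inequality for the result. This rests on van Handel's comparison of Gaussian processes \cite{vH}, which we use to get a weighted form of Lehner's variational bound \cite{Leh}. The update made when a mode is added resembles a step of the barrier method \cite{BSS}. The last step is an interpolation in the spirit of \cite{KY}, with a trace inequality of the kind used in \cite{BvH}.

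Section \ref{sec:sce} states the results and analyzes the self-consistent equation. Section \ref{sec:law} proves the local law and locates the top eigenvalues. Section \ref{sec:univ} proves convergence and universality. The appendix establishes the existence and stability of the condensed phase.

\section{The self-consistent equation}\label{sec:sce}

\subsection{The Model and Assumptions}

Fix $1<d<2$ and put $a=(d-1)/2\in(0,\frac12)$. We identify $\bT=\bR/\bZ$ with $(-\frac12,\frac12]$. As in \cite{AC}, matrix indices lie in $\bZ_N=\bZ/N\bZ$ and distances are periodic. The correlations are specified by a spectral density $f$ with leading singularity $K$.

\begin{assumption}
The functions $f:\bT^2\setminus\{0\}\to(0,\infty)$ and $K:\bR^2\setminus\{0\}\to(0,\infty)$ are smooth, symmetric, and even in each variable. The function $K$ is homogeneous of degree $d-2$, and $K(x,y)\le K(0,y)$ for $y\ne0$. There are $\mathsf c_1,\eps_0>0$ such that, for $|\alpha|\le3$,
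\[
 f(k)\ge \mathsf c_1^{-1}|k|^{d-2},\qquad |\partial^\alpha f(k)|\le \mathsf c_1|k|^{d-2-|\alpha|},\qquad f(k)=K(k)\big(1+O(|k|^{\eps_0})\big).
\]
\end{assumption}

We also fix a number $K(0,0)>0$, the weight of the constant mode, and regard it as part of $K$. On $\bZ_N^2$ let $f_N(k)=f(k/N)$ for $k\ne0$ and $f_N(0)=N^{2-d}K(0,0)$. Define
\[
 \psi(n)=\frac1{N^2}\sum_k\sqrt{f_N(k)}\,e^{2\pi i k\cdot n/N},\qquad \xi(n)=\frac1{N^2}\sum_k f_N(k)\,e^{2\pi i k\cdot n/N}.
\]
Let $\zeta=(\zeta_{ij})$ be a real symmetric matrix whose entries are independent up to symmetry and centered, with variance $1+\delta_{ij}$. We assume $\sup_{N,i,j}\bE|\zeta_{ij}|^{4+\eps_1}<\infty$ for some $\eps_1\in(0,1]$. Our matrix is $H=(h_{ij})$, where
\begin{equation}\label{eq:model}
 h_{ij}=\frac1{\sqrt N}\sum_{k,l}\psi(i-k,j-l)\zeta_{kl},\qquad N\,\bE[h_{ij}h_{kl}]=\xi(i-k,j-l)+\xi(i-l,j-k).
\end{equation}
Lemma \ref{lem:fourier} shows that $|\xi(n)|\le C(1+|n|)^{-d}$. If $\zeta$ is Gaussian, then $H$ contains an independent GOE component of order one, because $f_N$ is bounded below. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $H$.

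The operator $Sv(x)=\int_\bT f(x,y)v(y)\dd y$ is bounded on $L^\infty$, since $d>1$. By \cite[Theorem 2.1]{AEK1}, there is a unique family $(\rho_x)_{x\in\bT}$ of symmetric probability measures, supported in a common bounded interval, such that
\begin{equation}\label{eq:qve}
 m_z(x)=\int\frac{\rho_x(\dd t)}{z-t}\qquad\text{solves}\qquad \frac1{m_z}=z-Sm_z
\end{equation}
for nonreal $z$. The self-consistent density of states is $\rho=\int\rho_x\dd x$, and we put $E_+=\max\supp\rho$. We call the edge \emph{thin} if
\[
 \int\frac{\rho(\dd t)}{(E_+-t)^2}<\infty .
\]
A square root edge is not thin. For $a<s<1-a$ define
\begin{equation}\label{eq:Theta}
 \Theta(s)=\frac{\int_0^\infty K(1,y)\,y^{-a-s}\dd y}{\int_0^\infty\big(K(0,y)-K(1,y)\big)y^{-a}\dd y}.
\end{equation}
This function is strictly convex and tends to $\infty$ as $s\downarrow a$. The substitution $y\mapsto1/y$ gives $\Theta(s)=\Theta(1-s)$. Hence, if $\Theta(\frac12)<1$, there is a unique
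\begin{equation}\label{eq:nu}
 \nu\in(a,\tfrac12)\quad\text{with}\quad\Theta(\nu)=1 .
\end{equation}
We call $f$ \emph{condensed} if the edge is thin and $\Theta(\frac12)<1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ satisfy Assumption A and be condensed. There are a constant $\kappa=\kappa(f)>0$ and real random variables $\Lambda_1<\Lambda_2<\cdots$, whose joint law depends only on $K$, such that for every $k$
\[
 \big(\kappa N^\nu(E_+-\lambda_1),\dots,\kappa N^\nu(E_+-\lambda_k)\big)\Longrightarrow(\Lambda_1,\dots,\Lambda_k).
\]
The law of each $\Lambda_j$ has no atoms. There are constants $c,C>0$ such that almost surely $cj^\nu\le\Lambda_j\le Cj^\nu$ for all large $j$.
\end{theorem}

The $j$-th point of the Airy process has size $j^{2/3}$. So $(\Lambda_j)$ is not an affine image of that process, and different values of $\nu$ give different limits. The next theorem says when the hypothesis holds. All densities in it satisfy Assumption A.

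\begin{theorem}\label{thm:phase}
\leavevmode
\begin{enumerate}
\item[(i)] A thin edge forces $\Theta(\frac12)\le1$. Conversely, every $K$ with $\Theta(\frac12)<1$ is the leading singularity of some condensed $f$.
\item[(ii)] For every $d\in(1,2)$, the function $K_\tau=(x^4+\tau x^2y^2+y^4)^{(d-2)/4}$ has $\Theta(\frac12)<1$ when $\tau$ is large. Its exponent $\nu$ decreases strictly to $a$ as $\tau\to\infty$.
\item[(iii)] If $f$ is condensed, there is $\eps>0$ such that every $\tilde f$ with $|\tilde f-f|+|k||\nabla(\tilde f-f)|\le\eps|k|^{d-2}$ is condensed.
\item[(iv)] For every $\mathsf c_1$ there is $d_0>1$ such that every $f$ with this constant $\mathsf c_1$ and with $d<d_0$ is condensed.
\end{enumerate}
\end{theorem}

Part (iv) applies to $f=c+(\sin^2\pi x+\sin^2\pi y)^{(d-2)/2}$ for any fixed $c\ge0$. For $K=|k|^{d-2}$, the two integrals in \eqref{eq:Theta} are a Beta integral and its analytic continuation, and \eqref{eq:nu} becomes \eqref{eq:gamma}. For example, $d=1.2$ gives $\nu\approx0.226$. Since $\nu<\frac23$ and $\Lambda_1<\Lambda_2$, the two theorems show that the decay exponent in \cite{AC} cannot be lowered.

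\begin{corollary}
For every $d<2$ there is a stationary Gaussian ensemble of the form \eqref{eq:model}, with a GOE component and with $|\xi(n)|\le C(1+|n|)^{-d}$, such that in probability $\lambda_1\to E_+<\infty$ and $N^{2/3}(\lambda_1-\lambda_2)\to\infty$.
\end{corollary}

We do not treat the borderline cases $d=2$ and $\Theta(\frac12)=1$, or edges that are not thin. The limit $(\Lambda_j)$ is constructed as a function of an infinite Gaussian array, and we have no closed formula for its law.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $f$, $K$ and the moment bound. They do not depend on $N$, nor on the parameters $\ell,L,D,t$ introduced below unless we say so. A vector is identified with the corresponding diagonal matrix when convenient.

\subsection{The Fourier Representation}

Put $\omega_p=(-1)^p\lfloor p/2\rfloor$, so that $\omega_1,\dots,\omega_N$ enumerate $\bZ_N$. Let $e_1,\dots,e_N$ be the real orthonormal basis of sines and cosines, where $e_p$ has frequency $|\omega_p|$. Note that $e_p(i)^2\le2/N$. Since $f_N$ is even in each variable,
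\begin{equation}\label{eq:fourier}
 N^a\langle e_p,He_q\rangle=\sqrt{s_{pq}}\;g_{pq},\qquad g_{pq}=\langle e_p,\zeta e_q\rangle,\qquad s_{pq}=N^{2a-1}f_N(\omega_p,\omega_q).
\end{equation}
We have $s_{pq}\asymp(p\vee q)^{2a-1}$, and $s_{pq}\to K(\omega_p,\omega_q)$ as $N\to\infty$. If $\zeta$ is Gaussian, then $(g_{pq})$ has the same law as $\zeta$. In that case we use one infinite array $(g_{pq})$ for all $N$ and all $f$. From now on $H$ is written in this basis.

\begin{lemma}\label{lem:fourier}
We have $|\xi(n)|\lesssim(1+|n|)^{-d}$. Moreover, let $\gamma\in\{\frac12,1\}$ and let $\beta_1,\beta_2>0$ have sum $\gamma(1-2a)$. There are real vectors $\alpha_p,\alpha'_p$ with
\[
 s_{pq}^\gamma=\langle\alpha_p,\alpha'_q\rangle,\qquad|\alpha_p|\lesssim p^{-\beta_1},\qquad|\alpha_q'|\lesssim q^{-\beta_2}.
\]
\end{lemma}

\begin{proof}
Use a smooth dyadic partition of unity to write $f^\gamma$ on $\{|k|\ge1/N\}$ as a sum of pieces supported where $|k|\asymp J/N$, with $J\le N$ a power of $2$. Put $\lambda=J/N$. The Fourier coefficients of the $J$-th piece are $O(\lambda^{2-\gamma(2-d)}(1+\lambda|n|)^{-3})$. For $\gamma=1$, periodizing modulo $N$ and summing over $J$ gives the bound on $\xi$. The zero mode adds $K(0,0)N^{-d}$.

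The absolute values of these coefficients have sum $O(\lambda^{-\beta_1-\beta_2})$. Each exponential is a function of $x$ times a function of $y$. So the $J$-th piece contributes $J^{-\beta_1-\beta_2}\langle b_p^J,c_q^J\rangle$ to $s_{pq}^\gamma$, with vectors of bounded length that may be taken to vanish when their index exceeds $CJ$. The entry $(1,1)$ is one more term of this form, with $J=1$. Take $\alpha_p=\bigoplus_JJ^{-\beta_1}b_p^J$ and $\alpha_q'=\bigoplus_JJ^{-\beta_2}c_q^J$.
\end{proof}

\subsection{The Solution at the Edge}

For $E>E_+$ the function $m_E$ is bounded and solves \eqref{eq:qve}, and $m_E\ge1/E$. It increases, as $E\downarrow E_+$, to a limit $m=m_{E_+}$. Let $\cF_E$ and $\cF$ be the operators on $L^2(\bT)$ with kernels $m_E(x)f(x,y)m_E(y)$ and $m(x)f(x,y)m(y)$.

Differentiating \eqref{eq:qve} shows that the bounded positive function $\phi_E=-\partial_E\log m_E$ satisfies $\phi_E=m_E+\cF_E\phi_E$. By the Schur test $\|\cF_E\|<1$. Also $\int(E-t)^{-2}\rho(\dd t)=\langle m_E,\phi_E\rangle$. Monotone convergence gives
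\begin{equation}\label{eq:series}
 \|\cF\|\le1,\qquad\int\frac{\rho(\dd t)}{(E_+-t)^2}=\sum_{n\ge0}\langle m,\cF^nm\rangle .
\end{equation}
We will also use the following minimality property.
\begin{equation}\label{eq:minimal}
 \text{If }0<\tilde m\in L^1\text{ solves }E\tilde m=1+\tilde mS\tilde m,\text{ then }E\ge E_+\text{ and }m_E\le\tilde m .
\end{equation}
Indeed, the moments $M_n(x)=\int t^{2n}\rho_x(\dd t)$ satisfy $M_0=1$ and $M_n=\sum_{i+j=n-1}M_iSM_j$. By induction, every partial sum of $\sum_nE^{-2n-1}M_n$ is at most $\tilde m$. Integrating in $x$ gives $E\ge E_+$, and the sum of the series is $m_E$.

\begin{lemma}\label{lem:apriori}
The function $1/m=E_+-Sm$ is continuous on $\bT$. With constants depending only on $\mathsf c_1$,
\[
 m(x)\lesssim|x|^{-a},\qquad|(1/m)'(x)|\lesssim|x|^{a-1}.
\]
If $m$ is unbounded, then $m(x)\asymp|x|^{-a}$ and
\begin{equation}\label{eq:pinned}
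 \frac1{m(x)}=\int_\bT\big(f(0,y)-f(x,y)\big)m(y)\dd y .
\end{equation}
\end{lemma}

\begin{proof}
Test $\|\cF_E\|\le1$ on $m_E\one_{|x|\le r}$, and use $f\gtrsim r^{2a-1}$ on $[-r,r]^2$. In the limit we get $\int_{|x|\le r}m^2\lesssim r^{1-2a}$, and hence $\int_{|x|\le r}m\lesssim r^{1-a}$. By dyadic summation, $Sm$ is continuous and
\[
 |(Sm)'(x)|\lesssim\int(|x|+|y|)^{2a-2}m(y)\dd y\lesssim|x|^{a-1}.
\]
Write $1/m(x)=\eta x^a$ at a point $x>0$. The derivative bound gives $\int_{x/2}^xm^2\ge x^{1-2a}\int_0^{1/2}(\eta+Ct)^{-2}\dd t$, so $\eta\gtrsim1$. If $m$ is unbounded, then $1/m$ must vanish at $0$. This gives \eqref{eq:pinned}, and integrating the derivative bound gives $m\gtrsim|x|^{-a}$.
\end{proof}

The analogue of \eqref{eq:pinned} on $\bR$, with $K$ in place of $f$, is solved by
\[
 m_K(x)=c_K|x|^{-a},\qquad c_K^{-2}=\int_\bR\big(K(0,y)-K(1,y)\big)|y|^{-a}\dd y .
\]
Let $\cF_K$ have kernel $m_K(x)K(x,y)m_K(y)$ on $\bR$. Then $\cF_K|x|^{-s}=\Theta(s)|x|^{-s}$, so $\|\cF_K\|\le\Theta(\frac12)$ by the Schur test. The normalized functions $|x|^{-1/2}\one_{r^2<|x|<r}$, with $r\to0$, show that the restriction of $\cF_K$ to $[-\frac12,\frac12]$ has essential norm $\Theta(\frac12)$.

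\begin{lemma}\label{lem:asymp}
If $m$ is unbounded, then $m(x)=m_K(x)(1+O(|x|^\eps))$ for some $\eps>0$. Consequently
\begin{equation}\label{eq:FvsFK}
 \cF(x,y)=\cF_K(x,y)\big(1+O(|x|^\eps+|y|^\eps)\big).
\end{equation}
\end{lemma}

\begin{proof}
By Assumption A,
\[
 P(x,\dd y)=m_K(x)\big(K(0,y)-K(x,y)\big)m_K(y)\dd y
\]
is a Markov kernel on $\bR\setminus\{0\}$. It commutes with dilations, and $\int|y|^\eps P(1,\dd y)<\infty$ for $0\le\eps<1-a$. Replacing $K$ by $f\one_{|y|\le1/2}$ changes $P(x,\cdot)$ by $O(|x|^\eps)$ in total variation, for some $\eps>0$. To see this, split at $|y|=|x|^{1-\gamma}$ with $\gamma>0$ small. The outer part of either kernel has mass $O(|x|^{\gamma(1-a)})$, and the inner parts differ by $O(|x|^{(1-\gamma)\eps_0-\gamma a})$.

Let $v=\log(m/m_K)$ for $0<|x|\le\frac12$, and $v=0$ elsewhere. This is a bounded function. By \eqref{eq:pinned}, $e^{-v}=Pe^v+O(|x|^\eps)$ on $\bR\setminus\{0\}$, and this remains true if $\eps$ is decreased. Now $\log Pe^v=\tilde Pv$, where
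\[
 \tilde P(x,\dd y)=\int_0^1\frac{e^{tv(y)}P(x,\dd y)}{Pe^{tv}(x)}\,\dd t
\]
is a Markov kernel with $\tilde P\asymp P$. Thus $(1+\tilde P)v=O(|x|^\eps)$. Put $T=\frac14(1-\tilde P)^2$. Since $1-T=\frac14(3-\tilde P)(1+\tilde P)$, we get $v=Tv+O(|x|^\eps)$.

The kernels $P(x,\cdot)$ and $P^2(x,\cdot)$ both have positive density where $|y/x|$ is small, because $K(0,y)\to\infty$ as $y\to0$. They enter $T$ with opposite signs. Hence $|T|(x,\cdot)$ has mass at most $1-c$, with $c>0$ independent of $x$. Since $|T|\lesssim1+P+P^2$, we also have $\int|y/x|^\eps\,|T|(x,\dd y)\le1-c/2$ when $\eps$ is small. Iterating the equation for $v$ gives $v=O(|x|^\eps)$.
\end{proof}

\begin{lemma}\label{lem:thin}
If the edge is thin, then $m$ is unbounded and $\Theta(\frac12)\le\|\cF\|\le1$. The density $f$ is condensed if and only if $\|\cF\|<1$.
\end{lemma}

\begin{proof}
Suppose the edge is thin. If $\cF$ had a unit eigenfunction $\varphi$ with eigenvalue $\pm1$, then $|\varphi|$ would be an eigenfunction with eigenvalue $1$. This would give $\langle m,\cF^{2n}m\rangle\ge\langle m,|\varphi|\rangle^2>0$ for all $n$, contradicting \eqref{eq:series}. So $\pm1$ are not eigenvalues.

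If $m$ were bounded, then $\cF$ would be compact on $C(\bT)$, and $1-\cF$ would be invertible there. The implicit function theorem would give a positive solution of \eqref{eq:qve} at some $E<E_+$, contradicting \eqref{eq:minimal}. So $m$ is unbounded. By \eqref{eq:FvsFK}, $\cF-\cF_K$ is Hilbert--Schmidt on $[-\frac12,\frac12]$, and therefore $\cF$ has essential norm $\Theta(\frac12)$. If this is less than $1$, then $\|\cF\|<1$, since $\pm1$ are not eigenvalues. Conversely, $\|\cF\|<1$ makes the edge thin by \eqref{eq:series}.
\end{proof}

\subsection{The Anomalous Exponent}

From now until the appendix, $f$ is condensed. The response of $\log m$ to a change of energy is $\phi=(1-\cF)^{-1}m$. It turns out to be more singular than $m$.

\begin{lemma}\label{lem:response}
For each $\sigma\in(\nu,\frac12)$ there are $\theta<1$ and a function $u\asymp|x|^{-\sigma}$ with $\cF u\le\theta u$. There is $\kappa>0$ such that $\phi(x)\sim\kappa|x|^{-\nu}$ as $x\to0$. Moreover $\phi\asymp|x|^{-\nu}$, $|x\phi'|\lesssim\phi$ and $|xu'|\lesssim u$.
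\end{lemma}

\begin{proof}
Choose $\theta<1$ larger than $\|\cF\|$ and $\Theta(\sigma)$. Put $w=|x|^{-\sigma}$ and $u=\sum_{n\ge0}(\cF/\theta)^nw\in L^2$. Then $u=w+\cF u/\theta$, so $u\ge w$ and $\cF u\le\theta u$. Let $\cF_r$ be the restriction of the kernel to $[-r,r]^2$. For small $r$, \eqref{eq:FvsFK} gives $\cF_rw\le\theta'w$ with $\theta'<\theta$. The remaining kernel is at most $Cm(x)m(y)$, so $u\le Cw+\cF_ru/\theta$. Iteration gives $u\lesssim w$.

Since $m\lesssim w$, we have $\phi\lesssim|x|^{-\sigma}$ for every $\sigma>\nu$. The derivative bounds follow from the equations for $u$ and $\phi$, because $|x\,\partial_x\cF(x,y)|\lesssim\cF(x,y)$.

Fix a small $\eps$ for which \eqref{eq:FvsFK} holds and $2\eps<\nu-a$. Extend $\phi$ by zero to $\bR$, and put $b=\phi-\cF_K\phi$. For $|x|\le\frac12$ we have $b=m+(\cF-\cF_K)\phi$. This is $O(|x|^{-\nu+\eps/2})$, by the bound on $\phi$ with $\sigma=\nu+\eps/2$. For $|x|>\frac12$ we have $b=O(|x|^{a-1})$. Hence $b_*(t)=e^{-\nu t}b(e^{-t})$ is piecewise continuous and decays exponentially at both ends.

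Let $Y$ have density $\cF_K(1,y)|y|^{-\nu}$, which has total mass $\Theta(\nu)=1$. Let $S_n$ be the random walk with steps distributed as $-\log|Y|$. Its drift is $\Theta'(\nu)<0$. The identity $\phi=\sum_n\cF_K^nb$ reads
\[
 e^{-\nu t}\phi(e^{-t})=\sum_{n\ge0}\bE\,b_*(t+S_n).
\]
By the key renewal theorem on the line \cite[XI.9]{Fel}, the right side converges to $\kappa=|\Theta'(\nu)|^{-1}\int b_*$ as $t\to+\infty$.

It remains to prove $\kappa>0$. For $s\in\{\nu,\nu-\eps\}$, \eqref{eq:FvsFK} gives $\cF|x|^{-s}\ge\Theta(s)|x|^{-s}-C|x|^{-s+\eps}$. Let $w_1=|x|^{-\nu}+A|x|^{-\nu+\eps}$. Since $\Theta(\nu-\eps)>1$, for large $A$ we have $\cF w_1\ge w_1$ near $0$. Therefore $(1-\cF)w_1\le Cm$ on $\bT$. The operator $(1-\cF)^{-1}$ preserves positivity, so $w_1\le C\phi$.
\end{proof}

We fix $\sigma$ with $\nu<\sigma<\min(2\nu,\frac12)$. Thus
\[
 0<a<\nu<\sigma<\tfrac12<1-a .
\]

\section{The Local Law at the Edge}\label{sec:law}

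In this section $\zeta$ is Gaussian. The first two subsections concern a general variance profile. For an integer $\ell\ge1$ write $\bar p=p\vee\ell$ and $\Delta=\diag(\bar p^{-\sigma})$. A symmetric $N\times N$ matrix $F$ with nonnegative entries is \emph{$\ell$-admissible} if the following hold.
\begin{enumerate}
\item[(F1)] $F_{pq}\lesssim\bar p^{-a}\bar q^{\,a-1}$ for $p\le q$.
\item[(F2)] There is a positive semidefinite $Q$ such that $F+Q$ is positive semidefinite and $Q_{pp}\lesssim1/\bar p$.
\item[(F3)] There is a vector $u$ with $u_p\asymp\bar p^{-\sigma}$ and $Fu\le\theta u$, for a constant $\theta<1$.
\end{enumerate}
The constants in these two subsections depend only on $a$, $\sigma$ and the constants in (F1)--(F3). From (F1) we get, for all $p,q$,
\begin{equation}\label{eq:F1}
 F_{pq}\lesssim\bar p^{\,\sigma-1}\bar q^{-\sigma},\qquad\sum_qF_{pq}^2\lesssim\frac1{\bar p}.
\end{equation}
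Put $W_{pq}=\sqrt{F_{pq}}\,g_{pq}$. For $L\le N$ define the $L\times L$ matrix
\[
 (B_L)_{pq}=\Big(1+\sum_{k\le L}F_{pk}\Big)\delta_{pq}-W_{pq},
\]
and let $G_L=B_L^{-1}$. The diagonal is chosen so that the self-consistent equation for $G_L$ is solved by the identity, for every $L$.

\subsection{A Hardy Inequality}

\begin{lemma}\label{lem:compare}
Assume (F1) and (F2). Fix $j\ge0$ and $\mu\in[\frac12,2]^N$. There is a random variable $R\ge0$ with $\bE R\lesssim1$ such that, for all $L\le N$, all $p_0\in\{0,\dots,N\}$ and all $x$ supported in $I=(j,L]$,
\begin{equation}\label{eq:compare}
 \langle x,Wx\rangle\le\sum_{p\ne p_0}\frac{x_p^2}{\mu_p}+\sum_{p,q\in I}x_p^2F_{pq}\mu_q+R\,\langle x,\Delta x\rangle .
\end{equation}
\end{lemma}

\begin{proof}
We use the comparison process of \cite[Section 4]{vH}. Let $|x|_p^2=\sum_qF_{pq}x_q^2$. Let $\gamma$ be a standard Gaussian vector and let $\gamma'\sim N(0,Q)$ be independent of it. Put
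\[
 X(x)=\langle x,Wx\rangle,\qquad Y(x)=2\sum_p\gamma_px_p|x|_p+\sum_p\gamma_p'x_p^2 .
\]
For two vectors $x,y$ let $z_p=x_p^2-y_p^2$, and put
\[
 \alpha_p=(x_p-y_p)(|x|_p+|y|_p),\qquad\beta_p=(x_p+y_p)(|x|_p-|y|_p).
\]
Then $\alpha_p+\beta_p=2(x_p|x|_p-y_p|y|_p)$ and $\langle\alpha,\beta\rangle=\langle z,Fz\rangle$. Hence
\begin{align*}
 \bE(X(x)-X(y))^2&=\sum_p(x_p-y_p)^2|x+y|_p^2+\langle z,Fz\rangle\le|\alpha|^2+\langle z,Fz\rangle,\\
 \bE(Y(x)-Y(y))^2&=|\alpha+\beta|^2+\langle z,Qz\rangle\ge|\alpha|^2+2\langle z,Fz\rangle+\langle z,Qz\rangle .
\end{align*}
By (F2), the increments of $Y$ dominate those of $X$.

Let $\Xi(x,L,p_0)$ be the sum of the first two terms on the right of \eqref{eq:compare}. Define $R=\sup(X-\Xi)$, the supremum being over all allowed triples with $\langle x,\Delta x\rangle\le1$. Then $R\ge0$, and \eqref{eq:compare} holds by homogeneity. The Sudakov--Fernique inequality for two processes with the same mean \cite[Theorem 2.2.3]{AT} gives $\bE R\le\bE\sup(Y-\Xi)$.

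For $p\in I\setminus\{p_0\}$ use $2\gamma_px_p|x|_p\le x_p^2/\mu_p+\mu_p\gamma_p^2|x|_p^2$. For $p=p_0$ use $|x_p||x|_p\lesssim\bar p^{\,\sigma-1/2}$, which follows from \eqref{eq:F1}. We obtain $\sup(Y-\Xi)\lesssim\max_p\bar p^{\,\sigma}Z_p$, where
\[
 Z_p=\bar p^{-1/2}|\gamma_p|+|\gamma_p'|+\max_L\Big|\sum_{j<q\le L}F_{pq}\mu_q(\gamma_q^2-1)\Big| .
\]
By \eqref{eq:F1} and the inequalities of Doob and Marcinkiewicz--Zygmund, $\|Z_p\|_{L^r}\le C_r\bar p^{-1/2}$ for every $r\ge2$. Take $r$ with $r(\frac12-\sigma)>1$, and bound the maximum over $p$ by the $\ell^r$ norm.
\end{proof}

Now let $F$ be $\ell$-admissible with $\ell\ge2$. Fix $\eta\in(0,1)$ with $(1+\eta)\theta<1$. Let $\Omega_L$ be the event that, for every $L'\le L$, the matrix $B_{L'}$ is positive definite and
\begin{equation}\label{eq:good}
 (G_{L'})_{pp}\le1+\eta,\qquad\lambda_i\big(\Delta^{1/2}G_{L'}\Delta^{1/2}\big)\le\mathsf c_2\,i^{-\sigma}\qquad\text{for all }p,i\le L' .
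\end{equation}
Here $\lambda_i$ denotes the $i$-th largest eigenvalue.

\begin{lemma}\label{lem:hardy}
For a suitable constant $\mathsf c_2$ we have $\bP(\Omega_N^c)\lesssim\ell^{-\sigma}$.
\end{lemma}

\begin{proof}
Let $j\in\{0,\ell,2\ell,4\ell,\dots\}$. Put $y_p=c\,\bar\jmath^{\,\sigma}u_p\one_{p>j}$, where $\bar\jmath=j\vee\ell$ and $c$ is so small that $y_p\le\min(\eta,\frac{1-\theta}2)$. Apply Lemma \ref{lem:compare} with $\mu=1+y$, and call the resulting variable $R_j$. For $p\in I=(j,L]$,
\[
 1+\sum_{q\le L}F_{pq}-\frac1{\mu_p}-\sum_{q\in I}F_{pq}\mu_q\ge y_p-y_p^2-\theta y_p\ge\frac{1-\theta}2y_p .
\]
Hence, for $x$ supported in $I$ and any $p_0\in I$,
\[
 \langle x,B_Lx\rangle\ge\frac{x_{p_0}^2}{1+\eta}+\big(2c'\bar\jmath^{\,\sigma}-R_j\big)\langle x,\Delta x\rangle .
\]
By Markov's inequality, $R_j\le c'\bar\jmath^{\,\sigma}$ for all these $j$, outside an event of probability $O(\ell^{-\sigma})$. The case $j=0$ then gives $B_L>0$ and $(G_L)_{pp}\le1+\eta$. The min-max principle gives $\lambda_{j+1}(\Delta^{1/2}G_L\Delta^{1/2})\lesssim\bar\jmath^{-\sigma}$, which implies the second bound in \eqref{eq:good}.
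\end{proof}

\subsection{Local Law}

\begin{theorem}\label{thm:law}
Let $F$ be $\ell$-admissible. For $2\le\ell\le L\le N$ and $p,q\le L$,
\begin{align}
 \big\|((G_L)_{pp}-1)\one_{\Omega_L}\big\|_{L^2}&\lesssim\bar p^{-\sigma},\label{eq:law1}\\
 \bE\big[|(G_N)_{pq}-(G_L)_{pq}|\one_{\Omega_N}\big]&\lesssim(\bar p\bar q)^{\sigma/2}L^{\sigma-1/2}\sqrt{\log L}.\label{eq:law2}
\end{align}
\end{theorem}

\begin{proof}
Write $G=G_L$ and $A_p=\diag(F_{pq})_{q\le L}$. By (F1),
\[
 A_p\lesssim\sum_{J=\bar p,2\bar p,4\bar p,\dots}\bar p^{-a}J^{a+\sigma-1}\,\Delta\one_{[1,J]} .
\]
On $\Omega_L$, the matrix $G^{1/2}\Delta\one_{[1,J]}G^{1/2}$ has rank at most $J$, and its $i$-th eigenvalue is $O(i^{-\sigma})$. Its Hilbert--Schmidt norm is therefore $O(J^{1/2-\sigma})$. Summing over $J$ gives
\begin{equation}\label{eq:HS}
 \|G^{1/2}A_pG^{1/2}\|_\HS\lesssim\bar p^{-1/2}.
\end{equation}
Let $G^{(p)}$ be the inverse of $B_L$ with row and column $p$ removed, padded with zeros. Then $G^{(p)}_{qk}=G_{qk}-G_{qp}G_{pk}/G_{pp}$, so $0\le G^{(p)}\le G$. Put $v_q=G_{qq}-1$, and let $w$ be the $p$-th column of $W$. The Schur complement formula gives
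\[
 \frac1{G_{pp}}=1-\sum_{q\le L}F_{pq}v_q+Z_p,\qquad Z_p=\frac{(GA_pG)_{pp}}{G_{pp}}-W_{pp}-\big(\langle w,G^{(p)}w\rangle-\Tr A_pG^{(p)}\big).
\]
The first term of $Z_p$ is bounded by \eqref{eq:HS}. On $\Omega_L$ we also have $\|A_p^{1/2}G^{(p)}A_p^{1/2}\|_\HS\lesssim\bar p^{-1/2}$, and the event that this last inequality holds is independent of $w$. Taking the variance over $w$ gives $\|Z_p\one_{\Omega_L}\|_{L^2}\lesssim\bar p^{-1/2}$.

Since $v_p=G_{pp}(\sum_qF_{pq}v_q-Z_p)$, the numbers $\varrho_p=\|v_p\one_{\Omega_L}\|_{L^2}$ satisfy
\begin{equation}\label{eq:stab}
 \varrho_p\le(1+\eta)\sum_{q\le L}F_{pq}\varrho_q+C\bar p^{-1/2}.
\end{equation}
Divide by $u_p$ and take the maximum over $p$. Since $(1+\eta)\theta<1$, this proves \eqref{eq:law1}. The Schur test and (F3) give $\|F\|\le\theta$, so \eqref{eq:stab} also yields $\sum_p\varrho_p^2\lesssim\log L$. Insert this in \eqref{eq:stab} at $p=L$ and use \eqref{eq:F1}. We get
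\begin{equation}\label{eq:pivot}
 \big\|((G_L)_{LL}-1)\one_{\Omega_L}\big\|_{L^2}\lesssim L^{-1/2}\sqrt{\log L}.
\end{equation}

To prove \eqref{eq:law2}, consider the step from $k-1$ to $k>\ell$. Now write $G=G_{k-1}$, $A=\diag(F_{kq})_{q<k}$ and $w=(W_{qk})_{q<k}$. The upper left block of $B_k$ is $B_{k-1}+A$. Let $G'$ be its inverse, so that $G'-G=-GAG'$. The upper left block of $G_k$ equals $G'+(G_k)_{kk}G'ww^TG'$. On this block, therefore,
\begin{equation}\label{eq:step}
 G_k-G_{k-1}=-GAG'AG'+G'(ww^T-A)G'+\big((G_k)_{kk}-1\big)G'ww^TG' .
\end{equation}
On $\Omega_{k-1}$ we have $0\le G'\le G\lesssim\Delta^{-1}$, and $A\lesssim k^{\sigma-1}\Delta$ by \eqref{eq:F1}. Given the first $k-1$ modes, $(G'w)_p$ is Gaussian with variance $(G'AG')_{pp}\lesssim k^{\sigma-1}\bar p^{\,\sigma}$.

Take the $(p,q)$ entry of \eqref{eq:step} and divide by $(\bar p\bar q)^{\sigma/2}$. The first term is $O(k^{2\sigma-2})$. The second, multiplied by $\one_{\Omega_{k-1}}$, is a martingale difference with $L^2$ norm $O(k^{\sigma-1})$. The third, multiplied by $\one_{\Omega_k}$, has $L^1$ norm $O(k^{\sigma-3/2}\sqrt{\log k})$, by \eqref{eq:pivot} and the Cauchy--Schwarz inequality. Summing over $L<k\le N$ proves \eqref{eq:law2}.
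\end{proof}

\subsection{Reduction to Finitely Many Modes}

We return to $H$. Put
\[
 \Lambda_j^N=\kappa N^\nu(E_+-\lambda_j),\qquad\sH(t)=N^a\big(E_+-t\kappa^{-1}N^{-\nu}-H\big).
\]
The counting function $n_N(t)=\#\{j:\Lambda_j^N<t\}$ is the number of negative eigenvalues of $\sH(t)$. For $p\ge2$ set
\[
 m_p=N^{-a}m(\omega_p/N),\qquad\phi_p=\kappa^{-1}N^{-\nu}\phi(\omega_p/N),\qquad u_p=N^{-\sigma}u(\omega_p/N),
\]
and let $m_1=\phi_1=u_1=1$. These are comparable to $p^{-a}$, $p^{-\nu}$ and $p^{-\sigma}$ respectively. Let $F^0_{pq}=m_ps_{pq}m_q$. Then $F^0_{pq}\asymp p^{-a}q^{a-1}$ for $p\le q$.

The matrix $F^0$ also satisfies (F2) with $\ell=1$. Indeed, apply Lemma \ref{lem:fourier} with $\gamma=1$ and $\beta_1=\beta_2$. By symmetry, $4s_{pq}=\langle\alpha_p+\alpha_p',\alpha_q+\alpha_q'\rangle-\langle\alpha_p-\alpha_p',\alpha_q-\alpha_q'\rangle$, and we take $Q_{pq}=\frac14m_pm_q\langle\alpha_p-\alpha_p',\alpha_q-\alpha_q'\rangle$.

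We say that a quantity \emph{converges universally} if it has a limit as $N\to\infty$ that depends on the model only through $K$. By Lemmas \ref{lem:asymp} and \ref{lem:response}, each of $m_p$, $\phi_p$ and $F^0_{pq}$ converges universally.

\begin{lemma}\label{lem:riemann}
There are universally convergent $r_p,r_p'=O(p^{a-1})$ such that
\begin{equation}\label{eq:discrete}
 N^aE_+m_p=1+(F^0\one)_p+r_p,\qquad\kappa^{-1}N^{a-\nu}m_p=\phi_p-(F^0\phi)_p+r_p' .
\end{equation}
Moreover $(F^0u)_p\le\theta u_p+Cp^{a-1}$.
\end{lemma}

\begin{proof}
For $p\ge2$, evaluate $E_+m=1+\cF\one$, $m=\phi-\cF\phi$ and $\cF u\le\theta u$ at $\omega_p/N$, and rescale the integration variable by $N$. The unit intervals centered at the $\omega_q$ tile $\bR/N\bZ$. Replace the integral over the $q$-th interval by the $q$-th term of the corresponding sum. For $q\ge2$ the derivative bounds show that the error is $O(m_p(p\vee q)^{2a-1}q^{-a-1})$. For $q=1$ the integral and the term are both $O(m_pp^{2a-1})$, because $a+\sigma<1$. The total error is $O(p^{a-1})$. In the first two identities it converges universally, by dominated convergence.

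For $p=1$ the first identity follows in the same way from $E_+=\int f(0,y)m(y)\dd y$. The second identity defines $r_1'$. It converges universally because $N^{a-\nu}\to0$ and $F^0_{1q}\phi_q\lesssim q^{a-1-\nu}$ is summable. Likewise $(F^0u)_1\lesssim1$.
\end{proof}

It follows that $m^{1/2}\sH(t)m^{1/2}=\diag U(t)-(\sqrt{F^0_{pq}}\,g_{pq})$, where
\[
 U_p(t)=1+(F^0\one)_p+r_p-t\big(\phi_p-(F^0\phi)_p+r_p'\big).
\]
We now solve the discrete equation exactly above a fixed mode $D$, and damp the lowest modes.

\begin{lemma}\label{lem:mu}
There is $\mathsf c_3>0$ with the following property. Let $D$ be large, $N>D$, $\ell=\lceil\sqrt D\rceil$ and $|t|\le t_D:=\mathsf c_3D^\nu$. There is a vector $\mu=\mu(t)$ with $\mu_p=1/\ell$ for $p\le\ell$, with $\mu_p=1$ for $\ell<p\le D$, and with
\begin{equation}\label{eq:mu}
 \frac1{\mu_p}+(F^0\mu)_p=U_p(t),\qquad\tfrac12\le\mu_p\le2,\qquad|\mu_p-1-t\phi_p|\lesssim(D/p)^\sigma\qquad(p>D).
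\end{equation}
The matrix $F_{pq}=\mu_pF^0_{pq}\mu_q$ is $\ell$-admissible, with constants independent of $N,D,t$. For fixed $D$ and $t$, the numbers $\mu_p$ and $V_p=1+\mu_p((F^0\mu)_p-U_p(t))$ converge universally.
\end{lemma}

\begin{proof}
Write $\mu=1+v$, and $v_p=t\phi_p+y_p$ for $p>D$. The equation in \eqref{eq:mu} becomes
\begin{equation}\label{eq:fixed}
 y_p=\sum_{q>D}F^0_{pq}y_q+\frac{v_p^2}{1+v_p}+b_p,\qquad b_p=-r_p+tr_p'+\sum_{q\le D}F^0_{pq}(v_q-t\phi_q).
\end{equation}
We have $|b_p|\lesssim(D/p)^{1-a}(\mathsf c_3+D^{-(1-a)/2})$. Use the norm $\|y\|=\max_{p>D}|y_p|/(D^\sigma u_p)$. For large $D$, Lemma \ref{lem:riemann} gives $(F^0u)_p\le\theta_1u_p$ for all $p>\ell$, where $\theta_1=(1+\theta)/2$. So the linear term in \eqref{eq:fixed} has norm at most $\theta_1$.

If $\|y\|\le\eta$ and $\mathsf c_3\le\eta$, then $|v_p|\lesssim\eta(D/p)^\nu$. Since $\sigma<2\nu$, the nonlinear term has norm $O(\eta^2)$ and Lipschitz constant $O(\eta)$ on this ball. Choose $\eta$ small, then $\mathsf c_3$ small, then $D$ large. The right side of \eqref{eq:fixed} is then a contraction of the ball, which proves \eqref{eq:mu}.

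Each iterate starting from $y=0$ converges universally, entry by entry, because $F^0_{pq}|y_q|$ is dominated by a multiple of $q^{a-1-\sigma}$. The rate of contraction is uniform in $N$, so the fixed point converges universally too. So does $V_p$, since $F^0\mu-F^0\one=F^0v$ and $|v_q|\le C_Dq^{-\nu}$.

Properties (F1) and (F2) follow from those of $F^0$ and from $\mu_p\le2p/\bar p$. For (F3), take $\tilde u_p=u_p$ for $p>\ell$ and $\tilde u_p=\min_{q\le\ell}u_q$ for $p\le\ell$. For $p>\ell$ we have $(F\tilde u)_p\le(1+C\eta)^2\theta_1\tilde u_p$, and the factor is less than $1$ if $\eta$ is small. For $p\le\ell$ we have $(F\tilde u)_p\lesssim1/\ell$, which is at most $\tilde u_p/2$ for large $D$.
\end{proof}

Let $B=B_N$, $G=G_N$ and $\Omega(t)=\Omega_N$ be built from this $F$. Then $\bP(\Omega(t)^c)\lesssim D^{-\sigma/2}$, and
\begin{equation}\label{eq:BV}
 (m\mu)^{1/2}\,\sH(t)\,(m\mu)^{1/2}=B-V,\qquad V_p=0\ \text{ for }p>D .
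\end{equation}
Let $M$ be the upper left $D\times D$ corner of $G$, and regard $V$ as a $D\times D$ matrix. When $B>0$, the Schur complement of $B-V$ on the first $D$ modes is $M^{-1}-V$. Hence, whenever $B>0$,
\begin{equation}\label{eq:count}
 n_N(t)=\mathsf n(M,V):=\#\{\text{eigenvalues of }M^{1/2}VM^{1/2}\text{ larger than }1\}.
\end{equation}

\subsection{Bounds on the Top Eigenvalues}

\begin{lemma}\label{lem:bounds}
There are $c,C>0$ such that, for large $D$ and $N\ge CD$, with probability at least $1-CD^{-a/2}$,
\[
 n_N(-cD^\nu)=0,\qquad n_N(t_D)\le D,\qquad n_N(CD^\nu)>D .
\]
\end{lemma}

\begin{proof}
The second claim follows from \eqref{eq:count} on $\Omega(t_D)$.

For the first claim let $t=-\eta D^\nu$ with $\eta$ small, and put $y=\eta(D^\nu\phi-D^\sigma u)_+$. There are constants $c_0,C_0$ such that $y_p=0$ for $p\le c_0D$ and $y_p\asymp\eta(D/p)^\nu$ for $p\ge C_0D$. The upper bound on $y_p$ holds for all $p$, so we may assume $y_p\le\frac12$. With $\tilde\mu=1-y$, the margin $\mathsf d_p=U_p(t)-1/\tilde\mu_p-(F^0\tilde\mu)_p$ satisfies
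\[
 \mathsf d_p\ge r_p+\eta D^\nu\big(\phi_p-(F^0\phi)_p+r_p'\big)-y_p-2y_p^2+(F^0y)_p .
\]
If $y_p>0$, use $F^0y\ge\eta F^0(D^\nu\phi-D^\sigma u)$ to get
\[
 \mathsf d_p\ge\eta D^\sigma\big(u_p-(F^0u)_p\big)-2y_p^2-CD^\nu p^{a-1}\gtrsim\eta(D/p)^\sigma .
\]
If $y_p=0$, then $p<C_0D$. The bracket containing $\phi_p$ is positive by \eqref{eq:discrete}. Keeping only the terms $C_0D\le q\le2C_0D$ in $F^0y$ gives $\mathsf d_p\gtrsim\eta(D/p)^a$. In both cases $\mathsf d_p\gtrsim\eta D^ap^{-\sigma}$. Apply Lemma \ref{lem:compare} to $F^0$ and $\tilde\mu$, with $\ell=1$, $j=p_0=0$ and $L=N$. It shows that $\sH(t)>0$ unless $R\gtrsim\eta D^a$, an event of probability $O(D^{-a})$.

For the third claim let $A$ be a large integer constant and $L=AD$. Let $\Pi$ be the projection onto the modes $L<p\le2L$. We work on $\Omega(0)\cap\Omega(t_D)$. For $t\in\{0,t_D\}$ put $\hat G(t)=\mu^{1/2}G\mu^{1/2}$, so that $\hat G(t)^{-1}=m^{1/2}\sH(t)m^{1/2}+V/\mu$. By \eqref{eq:mu}, \eqref{eq:law1} and Markov's inequality, outside an event of probability $C_AD^{-\sigma}$,
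\begin{equation}\label{eq:traces}
 L^{-1}\Tr\Pi\hat G(0)\le1+CA^{-\sigma},\qquad L^{-1}\Tr\Pi\hat G(t_D)\ge1+cA^{-\nu}-CA^{-\sigma},
\end{equation}
with $c,C$ independent of $A$.

Suppose that $n_N(At_D)\le D$. Since $\sH(t_D)=(1-A^{-1})\sH(0)+A^{-1}\sH(At_D)$, and $V$ is supported on $D$ modes, we have $\hat G(t_D)^{-1}\ge(1-A^{-1})\hat G(0)^{-1}$ as forms on a subspace of codimension at most $2D$. Let $O$ be an isometry onto this subspace. For any positive definite $X$, the matrix $X^{-1}-O(O^TXO)^{-1}O^T$ lies between $0$ and $X^{-1}$ and has rank at most $2D$. Therefore
\[
 \hat G(t_D)\le(1-A^{-1})^{-1}\hat G(0)+Y,\qquad0\le Y\le\hat G(t_D),\qquad\operatorname{rank}Y\le2D .
\]
By \eqref{eq:good}, $\Tr\Pi Y\lesssim L^\sigma\sum_{i\le2D}i^{-\sigma}\lesssim LA^{\sigma-1}$. Together with \eqref{eq:traces} this gives $A^{-\nu}\lesssim A^{-\sigma}$, which is false for large $A$.
\end{proof}

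\section{Universality}\label{sec:univ}

\subsection{Convergence in the Gaussian Case}

We use the Wegner and Minami estimates \cite{Min,CGK}. Let $X$ be a deterministic real symmetric $D\times D$ matrix plus a diagonal matrix whose entries are independent with densities bounded by $C_0$. For $k=1,2$, the probability that $X$ has at least $k$ eigenvalues in a given interval of length $\eps$ is at most $(CC_0D\eps)^k$.

Let $\Sigma(t)$ be the Schur complement of $\sH(t)$ on the first $D$ modes. It has this form once we condition on all variables except $g_{11},\dots,g_{DD}$. Thus, uniformly in $N$,
\begin{equation}\label{eq:minami}
 \bP\big(\Sigma(t)\text{ has at least }k\text{ eigenvalues in }[-\eps,\eps]\big)\le C_D\eps^k,\qquad k=1,2 .
\end{equation}
On $\Omega(t)$ we have $M^{-1}-V=(m\mu)^{1/2}\Sigma(t)(m\mu)^{1/2}$ and $(1-MV)^{-1}=1+(M^{-1}-V)^{-1}V$. So for each $\eps>0$ there is $\gamma=\gamma(D,t,\eps)>0$ such that, with probability at least $1-CD^{-\sigma/2}-\eps$,
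\begin{equation}\label{eq:gap}
 \Omega(t)\text{ holds},\qquad\|M\|\le\gamma^{-1},\qquad\operatorname{dist}\big(1,\operatorname{spec}(M^{1/2}VM^{1/2})\big)\ge\gamma .
\end{equation}

\begin{lemma}\label{lem:cauchy}
For each $t\in\bR$, $n_N(t)$ converges in probability to a finite random variable $n(t)$ determined by $K$ and the array $(g_{pq})$.
\end{lemma}

\begin{proof}
Take $D$ with $t_D\ge|t|$, and consider two sizes $N$ and $N'$. We mark the objects of the second model with primes, and we allow it to have a different condensed density with the same $K$. Fix $L\ge D$. By Lemma \ref{lem:mu}, $V-V'\to0$ and $B_L-B_L'\to0$ as $N,N'\to\infty$. On $\Omega(t)\cap\Omega'(t)$ the inverses $G_L$ and $G_L'$ have norm $O(L^\sigma)$, so $G_L-G_L'\to0$ there. By \eqref{eq:law2},
\[
 \limsup_{N,N'\to\infty}\bE\big[\|M-M'\|\one_{\Omega(t)\cap\Omega'(t)}\big]\le C_DL^{\sigma-1/2}\sqrt{\log L}.
\]
Since $L$ is arbitrary, the left side is zero. On the event \eqref{eq:gap}, the count $\mathsf n(M,V)$ is unchanged by perturbations of $M$ and $V$ that are small in terms of $\gamma$. Thus \eqref{eq:count} gives
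\[
 \limsup_{N,N'\to\infty}\bP\big(n_N(t)\ne n'_{N'}(t)\big)\le CD^{-\sigma/2}+\eps .
\]
Let $\eps\to0$ and $D\to\infty$. The sequence is Cauchy in probability, and its limit is the same for both densities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for Gaussian $\zeta$]
Define
\[
 \Lambda_j=\inf\{t\in\mathbb Q:n(t)\ge j\}.
\]
By Lemma \ref{lem:cauchy}, $\Lambda_j^N\to\Lambda_j$ in probability in $[-\infty,\infty]$. By Lemma \ref{lem:bounds}, with probability at least $1-CD^{-a/2}$ we have $\Lambda_1\ge-cD^\nu$ and $t_D\le\Lambda_{D+1}\le CD^\nu$. The Borel--Cantelli lemma along $D=2^i$ shows that all $\Lambda_j$ are finite and that $\Lambda_j\asymp j^\nu$ for large $j$.

It remains to exclude atoms and ties. Let $\Pi_D$ be the projection onto the first $D$ modes. By \eqref{eq:BV}, there is a constant $T=T(D)\ge1$ such that on $\Omega(t_D)$
\begin{equation}\label{eq:shift}
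 \sH(t)+(T-1)\Pi_D>0\qquad\text{for all }t\le t_D .
\end{equation}
The matrix $(\Sigma(t)+T)^{-1}$ is the corner of $(\sH(t)+T\Pi_D)^{-1}$. It lies between $0$ and $1$, and it is increasing and convex in $t$. Hence it is $1$-Lipschitz for $t\le t_D-1$. Exactly $n_N(t)$ of its eigenvalues exceed $1/T$.

Let $\eps\le1/(2T)$ and $t+\eps\le t_D-1$. If $n_N(t+\eps)-n_N(t)\ge k$, then $\Sigma(t)$ must have $k$ eigenvalues in $[0,2T^2\eps]$. By \eqref{eq:minami},
\[
 \bP\big(\Omega(t_D)\cap\{n_N(t+\eps)-n_N(t)\ge k\}\big)\le C_D\eps^k,\qquad k=1,2 .
\]
Use $k=1$ for an interval around a fixed point. Use $k=2$ for a cover of a bounded interval by $O(1/\eps)$ overlapping intervals. Then let $N\to\infty$, $\eps\to0$ and $D\to\infty$, in this order. The first case shows that $\Lambda_j$ has no atoms, and the second that $\Lambda_j<\Lambda_{j+1}$ almost surely.
\end{proof}

\begin{remark}
Test \eqref{eq:shift} at $t=t_D$ on a unit eigenvector $v$ of $\lambda_j$, where $\Lambda_j^N\le t_D-1$. This gives $|\Pi_Dv|^2\ge c_DN^{a-\nu}$. So in the Gaussian case the top eigenvectors put far more than the delocalized weight $1/N$ on finitely many Fourier modes.
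\end{remark}

\subsection{Final Universality Result}

Now let $\zeta$ be general. Fix $D$ and $|t|\le t_D$. In this subsection constants may depend on $D$. We define $B$ by \eqref{eq:BV}, with the same deterministic $\mu$ and $V$. It is an affine function of the variables $\zeta_{ij}$, $i\le j$, and \eqref{eq:count} still holds when $B>0$. On the set $\{B>0\}$ put $\cR=\Delta^{1/2}B^{-1}\Delta^{1/2}$. We will compare the law of $M$ with its Gaussian counterpart, putting all a priori bounds into the test function.

Apply Lemma \ref{lem:fourier} with $\gamma=\frac12$, $\beta_1=(\sigma-a)/2$ and $\beta_2=(1-a-\sigma)/2$. Multiply $\alpha_p$ and $\alpha_p'$ by $(m_p\mu_p/\Delta_{pp})^{1/2}$. The new vectors satisfy $|\alpha_p|^2\lesssim1$ and $|\alpha_p'|^2\lesssim p^{2\sigma-1}$. Let $\Phi_i$ and $\Phi_i'$ be the matrices whose $p$-th rows are $e_p(i)\alpha_p$ and $e_p(i)\alpha_p'$. By \eqref{eq:fourier},
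\[
 -\frac{\partial\cR^{-1}}{\partial\zeta_{ij}}=\Psi_{ij}:=\frac{\Phi_i\Phi_j'^T+\Phi_j\Phi_i'^T}{1+\delta_{ij}},
\]
and this matrix is symmetric. Put $\sA_i=\Phi_i\Phi_i^T$ and $\sA_i'=\Phi_i'\Phi_i'^T$. Orthonormality of the $e_p$ gives $\sum_i\sA_i=\diag|\alpha_p|^2\lesssim1$. Also
\begin{equation}\label{eq:PRP}
 \Psi_{ij}\cR\Psi_{ij}=\Psi_{ij}\cR\Psi_{ij}^T\le2\sA_i\Tr(\sA_j'\cR)+2\sA_j\Tr(\sA_i'\cR).
\end{equation}
Fix a large integer $\sr$ and define the control parameter
\[
 \cQ=\Tr\cR^\sr+\sum_i\big(N^\sigma\Tr\sA_i\cR\big)^\sr+\sum_i\big(N^{1-\sigma}\Tr\sA_i'\cR\big)^\sr .
\]

\begin{lemma}\label{lem:Q}
For Gaussian $\zeta$ we have $\bE[\cQ\one_{\Omega(t)}]\lesssim N$.
\end{lemma}

\begin{proof}
On $\Omega(t)$ we have $\|\cR\|\lesssim1$ and $\cR_{pp}\le2p^{-\sigma}$. Hence
\[
 \sum_p(\sA_i)_{pp}\cR_{pp}\lesssim N^{-\sigma},\qquad\sum_p(\sA_i')_{pp}\cR_{pp}\lesssim N^{\sigma-1}.
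\]
The law of $W$ and the event $\Omega(t)$ are invariant under conjugation by a diagonal matrix $\varsigma$ of signs. For $\sA\ge0$ we have $\Tr\sA\varsigma\cR\varsigma=\|\sA^{1/2}\varsigma\cR^{1/2}\|_\HS^2$. By the Khintchine--Kahane inequality, its $\sr$-th moment over uniform signs is at most $C_\sr(\sum_p\sA_{pp}\cR_{pp})^\sr$.
\end{proof}

Let $\chi:\bR\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\Upsilon$ be a smooth compactly supported function of a symmetric $D\times D$ matrix. Define
\begin{equation}\label{eq:test}
 \cT(\zeta)=\one_{B>0}\,\chi(\cQ/N^2)\,\Upsilon(M).
\end{equation}
This function is smooth everywhere, because $\cQ\to\infty$ at the boundary of $\{B>0\}$.

\begin{lemma}\label{lem:swap}
Let $\zeta^G$ be the Gaussian matrix with the same variances as $\zeta$. If $\sr$ is large enough, then $\bE\cT(\zeta)-\bE\cT(\zeta^G)\to0$. The same holds for a product of finitely many functions \eqref{eq:test}, with different values of $t$ and different $\Upsilon$.
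\end{lemma}

\begin{proof}
Index the pairs $i\le j$ by $\iota$, and put $\tilde\Psi_\iota=\cR^{1/2}\Psi_\iota\cR^{1/2}$ and $\epsilon=2/\sr$. Where $\cQ\le2N^2$ we have
\[
 \|\cR\|\lesssim N^\epsilon,\qquad\Tr\sA_i\cR\lesssim N^{\epsilon-\sigma},\qquad\Tr\sA_i'\cR\lesssim N^{\epsilon+\sigma-1}.
\]
By \eqref{eq:PRP},
\begin{equation}\label{eq:betas}
 \|\tilde\Psi_\iota\|\le\beta:=CN^{\epsilon-1/2},\qquad\Big\|\sum_\iota\tilde\Psi_\iota^2\Big\|\le\varrho:=CN^{\sigma+2\epsilon}.
\end{equation}
Call a positive function $\cO$ \emph{tame} if, at each point of this region, there are $b_\iota\in[0,\beta]$ with $\sum_\iota b_\iota^2\le\varrho$ and
\[
 |\partial_\iota\cO|\lesssim\cO\,b_\iota,\qquad|\partial_\iota^k\cO|\lesssim\cO\,b_\iota^2\beta^{k-2}\quad(2\le k\le5).
\]
We have $\partial_\iota^k\cR=k!\,\cR^{1/2}\tilde\Psi_\iota^k\cR^{1/2}$. So $\cO=\Tr\sA\cR$ is tame for every nonzero $\sA\ge0$, with $b_\iota^2=\Tr(\cR^{1/2}\sA\cR^{1/2}\tilde\Psi_\iota^2)/\cO$.

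The function $\Tr\cR^\sr$ is tame with $b_\iota^2=\Tr(\cR^\sr\tilde\Psi_\iota^2)/\Tr\cR^\sr$. For the first derivative this is the Cauchy--Schwarz inequality. For $k\ge2$, the $k$-th derivative is a sum of boundedly many terms
\[
 \Tr\big(\cR^{z_1}\tilde\Psi_\iota\cdots\cR^{z_k}\tilde\Psi_\iota\big),\qquad z_i\ge0,\quad\sum_iz_i=\sr .
\]
By the three lines theorem, the supremum of the modulus of this expression over all imaginary shifts of the $z_i$ is log-convex in their real parts. It is therefore largest at a vertex of the simplex. There all but one of the powers of $\cR$ are unitary, and the modulus is at most $\|\tilde\Psi_\iota\|^{k-2}\|\tilde\Psi_\iota\cR^{\sr/2}\|_\HS^2$, as required.

A fixed power of a tame function is tame. A sum of any number of tame functions is tame with the same constants, if we take for $b_\iota^2$ the average weighted by the summands. So $\cQ/N^2$ is tame. The entries of $M$ are linear combinations of boundedly many tame functions $\langle x,Mx\rangle$, and these are bounded on the support of $\Upsilon$. In the chain rule for a derivative of order $k\ge2$, each term contains either one derivative of order at least two, or two derivatives of order one. Hence, everywhere,
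\begin{equation}\label{eq:derivs}
 \sum_\iota|\partial_\iota^k\cT|\lesssim\varrho\beta^{k-2},\qquad|\partial_\iota^k\cT|\lesssim\beta^k\qquad(2\le k\le5).
\end{equation}
The same argument applies to finite products. In particular $\partial_\iota^4\cT$ has $\eps_1$-H\"older seminorm $O(\beta^{4+\eps_1})$ in the variable $\zeta_\iota$.

Let $\kappa_k$ be the cumulants of $\zeta_\iota$. We use the expansion
\[
 \bE[\zeta_\iota\varphi(\zeta_\iota)]=\sum_{k=1}^3\frac{\kappa_{k+1}}{k!}\bE\varphi^{(k)}(\zeta_\iota)+O\big([\varphi''']_{C^{\eps_1}}\big).
\]
It is exact for cubic polynomials, and the general case follows by subtracting the Taylor polynomial of $\varphi$ at $0$. Apply it to the derivative in $s$ of $\bE\cT(\sqrt s\,\zeta+\sqrt{1-s}\,\zeta^G)$, with $\zeta$ and $\zeta^G$ independent. The terms with second derivatives of $\cT$ cancel. By \eqref{eq:derivs}, what remains is bounded by a constant times
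\[
 \varrho\beta+N^2\beta^{4+\eps_1}\lesssim N^{\sigma-1/2+3\epsilon}+N^{5\epsilon-\eps_1/2}.
\]
This tends to zero when $\sr$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for general $\zeta$]
Fix $t_1,\dots,t_k$ and nonnegative integers $n_1,\dots,n_k$. Take $D$ large and $\eps>0$. Let $V_i$ be the limit of $V$ at $t=t_i$. Let $\mathcal K_i$ be the compact set of matrices $M\ge0$ such that $\|M\|\le\gamma^{-1}$, $\mathsf n(M,V_i)=n_i$, and the spectrum of $M^{1/2}V_iM^{1/2}$ is at distance at least $\gamma/2$ from $1$. Here $\gamma$ is chosen so that \eqref{eq:gap} applies to every $t_i$.

Choose a smooth $\Upsilon_i$ with values in $[0,1]$, equal to $1$ on $\mathcal K_i$ and supported in a small neighborhood of it. Let $\cT$ be the product of the corresponding functions \eqref{eq:test}. By \eqref{eq:count}, for large $N$ the function $\cT$ vanishes unless $n_N(t_i)=n_i$ for all $i$. In the Gaussian case, \eqref{eq:gap} and Lemma \ref{lem:Q} show that $\cT=1$ whenever these equalities hold, outside an event of probability $k(CD^{-\sigma/2}+\eps)+o(1)$, where $C$ is independent of $D$. Apply Lemmas \ref{lem:swap} and \ref{lem:cauchy}, and let $\eps\to0$ and $D\to\infty$. For general $\zeta$ we obtain
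\[
 \liminf_{N\to\infty}\bP\big(n_N(t_i)=n_i\text{ for all }i\big)\ge\bP\big(n(t_i)=n_i\text{ for all }i\big).
\]
The right sides sum to one over all $(n_i)$, so $(n_N(t_i))_i$ converges in law to $(n(t_i))_i$. Since $\{\Lambda_j^N<t\}=\{n_N(t)\ge j\}$ and the $\Lambda_j$ have no atoms, the theorem follows.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:phase}}

We begin with a criterion. Suppose that $\tilde m\in L^2$ is positive and unbounded, that $E\tilde m=1+\tilde mS\tilde m$, and that the operator $\tilde\cF$ with kernel $\tilde m(x)f(x,y)\tilde m(y)$ has norm less than $1$. Then $f$ is condensed.

Indeed, \eqref{eq:minimal} gives $E\ge E_+$ and $v=1-m_E/\tilde m\in[0,1]$. Subtracting the two equations gives $v=m_ES(\tilde mv)\le\tilde\cF v$, so $v=0$. Thus $m_E=\tilde m$ is unbounded, which forces $E=E_+$. Now apply Lemma \ref{lem:thin}.

\begin{proof}[Proof of (i)]
The first claim is part of Lemma \ref{lem:thin}. For the converse, let $\chi:\bR\to[0,1]$ be smooth and even, equal to $1$ near $0$ and supported in $(-\frac14,\frac14)$. Let $w$ be smooth, even and positive on $\bT\setminus\{0\}$, with $w=m_K$ on $[-\frac14,\frac14]$. Put
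\[
 f_0(x,y)=\chi(x)\chi(y)K(x,y)+\eps,\qquad b(x)=\frac1{w(x)}+\int_\bT f_0(x,y)w(y)\dd y .
\]
For $x$ near $0$, the equation for $m_K$ gives
\[
 b(x)=\int_\bR\big[K(0,y)-(1-\chi(y))K(x,y)\big]m_K(y)\dd y+\eps\int_\bT w .
\]
So $b$ is smooth, even and positive on all of $\bT$. Define
\[
 E=b(0),\qquad f(x,y)=\frac{E^2f_0(x,y)}{b(x)b(y)},\qquad\tilde m=\frac{wb}{E}.
\]
Then $f$ satisfies Assumption A with the given $K$. We have $\tilde\cF(x,y)=w(x)f_0(x,y)w(y)$, and hence $1+\tilde mS\tilde m=wb=E\tilde m$. Finally $\|\tilde\cF\|\le\Theta(\frac12)+\eps\|w\|_2^2<1$ for small $\eps$, so the criterion applies.
\end{proof}

\begin{proof}[Proof of (ii)]
For $\tau\ge0$ we have $K_\tau(x,y)\le K_\tau(0,y)=|y|^{d-2}$. For $y\ne0$, $K_\tau(1,y)$ decreases strictly to $0$ as $\tau\to\infty$. So the numerator in \eqref{eq:Theta} decreases strictly to $0$ and the denominator increases. Thus $\Theta(s)$ decreases strictly to $0$ for each $s$, and both claims follow.
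\end{proof}

\begin{proof}[Proof of (iii)]
Let $T_{\tilde f}$ be the operator on $L^\infty(\bT)$ with kernel $m(x)(\tilde f(0,y)-\tilde f(x,y))m(y)$, where $m$ belongs to $f$. Splitting the integral at $|y|=|x|$ gives $\|T_{\tilde f}-T_f\|\lesssim\eps$. Consider the equation
\begin{equation}\label{eq:ift}
 (1+v)^{-1}=T_{\tilde f}(1+v).
\end{equation}
For $\tilde f=f$ it is solved by $v=0$, and its linearization there is $1+T_f$. We show that this operator is invertible.

Let $P_0$ be the restriction to $[-\frac12,\frac12]$ of the kernel $P$ from Lemma \ref{lem:asymp}. The overlap argument in that proof gives $\|\frac14(1-P_0)^2\|<1$ on $L^\infty$, so $1+P_0$ is invertible. The kernel of $T_f-P_0$, as an element of $L^1(\dd y)$, is continuous in $x\in[-\frac12,\frac12]\setminus\{0\}$. It tends to $0$ as $x\to0$, by Lemma \ref{lem:asymp} and the total variation estimate in its proof. Hence $T_f-P_0$ is compact, and it suffices to prove that $1+T_f$ is injective. If $(1+T_f)v=0$, then $v-\cF v=-cm$, where $c=\int f(0,y)m(y)v(y)\dd y$. Thus $v=-c\phi$. Since $\phi$ is unbounded, $c=0$ and $v=0$.

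The implicit function theorem now gives a solution of \eqref{eq:ift} with $\|v\|_\infty\lesssim\eps$. Then $\tilde m=m(1+v)$ solves the self-consistent equation for $\tilde f$ at $E=\int\tilde f(0,y)\tilde m(y)\dd y$. Also $\tilde\cF\le(1+C\eps)\cF$ pointwise, so the criterion applies for small $\eps$.
\end{proof}

\begin{proof}[Proof of (iv)]
Let $a\le\frac14$. All constants below depend only on $\mathsf c_1$. Fix $\eps>0$, and suppose that $m(x)\ge\eps x^{-a}$ at some $x\in(0,\frac12]$. By Lemma \ref{lem:apriori}, for $0<y<x$,
\[
 \frac1{m(y)}\le x^a\big(\eps^{-1}+C\log(x/y)\big).
\]
On the other hand, $1/m(0)\ge0$ and $m\lesssim|y|^{-a}$ give
\[
 \frac1{m(x)}\ge\int_\bT\big(f(0,y)-f(x,y)\big)m(y)\dd y\ge\int_0^xf(0,y)m(y)\dd y-Cx^a .
\]
Substitute $y=xe^{-t}$ and combine the two bounds. We get
\[
 \eps^{-1}+C\ge c\int_0^\infty\frac{e^{-2at}}{\eps^{-1}+Ct}\,\dd t .
\]
The right side diverges as $a\to0$. Hence $m\le\eps|x|^{-a}$ everywhere once $a$ is small in terms of $\eps$ and $\mathsf c_1$. The Schur test with $|x|^{-1/2}$ then gives $\|\cF\|\le C\eps^2$. Choose $\eps$ so that this is less than $1$, and apply Lemma \ref{lem:thin}.
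\end{proof}

\end{document}
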